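\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}
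\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{Prime centers and resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a quasi-projective variety in characteristic zero which is smooth in codimension two is resolved by a single ordinary blow-up of a reduced irreducible subvariety. For isolated singularities the center can be a curve. The codimension bound is sharp.

In any characteristic, one such blow-up principalizes a given ideal with cosupport of codimension at least three on a smooth variety.

We also show that every birational map of smooth projective varieties in characteristic zero is one blow-up followed by one blow-down, through a smooth variety, with Cohen--Macaulay centers of codimension two. The centers are integral if the map and its inverse are defined in codimension two.
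\end{abstract}
\maketitle

\section{Introduction}

A resolution of singularities can be described by many simple blow-ups, or by one complicated blow-up. Hironaka's theorem \cite{Hi} gives a long sequence of blow-ups with smooth centers. Their composition is the blow-up of a single ideal, but this ideal is usually far from reduced, and its zero set says little about it.

Much recent work lies between these two descriptions. McQuillan \cite{McQ} and Abramovich--Temkin--W\l odarczyk \cite{ATW} use weighted centers, and Abramovich--Quek \cite{AQ} use multi-weighted ones. Tevelev \cite{Te} shows that one toric modification suffices after a change of embedding. W\l odarczyk \cite{W23} attaches to a proper birational morphism $\pi:Y\to X$ of normal schemes its relative Cox space
$$B=\Spec_X\Big(\bigoplus_E\pi_*\cO_Y(E)\Big),$$
where $E$ runs over the exceptional Weil divisors. He proves that $B$ is regular for the normalized blow-up of a locally monomial center on a regular scheme over a field. He then gives conditions under which one such blow-up resolves a singularity.

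This leads to the question of which centers are enough to resolve, or to principalize, in one step. We first prove the converse of W\l odarczyk's regularity theorem: for a projective modification of a smooth variety, $B$ is regular only if the modification is locally monomial (Theorem \ref{cox}). Consequently, one modification with a regular Cox space cannot principalize all ideals, even those supported at a point.

The main result of this paper is that prime ideals are enough, once the problem is confined to codimension at least three. If $X$ is a quasi-projective variety in characteristic zero and $\codim\Sing(X)\ge3$, then there is a reduced irreducible subvariety $C\subset X$ such that
$$\Bl_CX\longrightarrow X$$
is a resolution of singularities (Theorem \ref{res}). No normalization, weights or re-embedding are involved. This applies to every terminal variety. Isolated singularities in dimension at least three have a log resolution given by blowing up one irreducible curve. There is also an embedded version, which covers every subvariety of codimension at least two (Theorem \ref{embedded}).

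The construction is independent of the characteristic. Without using any resolution theorem, it shows that an ideal on a smooth variety with cosupport of codimension at least three becomes invertible on the blow-up of one integral Cohen--Macaulay subvariety (Theorem \ref{princ}).

The second application is to birational maps. Weak factorization \cite{W03,AKMW} writes a birational map $X_1\dashrightarrow X_2$ of smooth projective varieties in characteristic zero as a zigzag of blow-ups with smooth centers. Strong factorization asks that all the blow-ups precede the blow-downs. It was proved in dimension three by Tschinkel--Zhang \cite{TZ}, and in a weighted toric form in all dimensions by Adiprasito--Pak \cite{AP}. We obtain, in every dimension, a factorization
$$X_1\longleftarrow\Bl_{C_1}X_1=W=\Bl_{C_2}X_2\longrightarrow X_2$$
with $W$ smooth and $C_1,C_2$ Cohen--Macaulay of codimension two. A center is integral if the corresponding indeterminacy locus has codimension at least three (Theorem \ref{fact}).

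All of these applications follow from Theorem \ref{main}. Given $Y=\Bl_\cI X$, take a large general matrix $\varphi$ with entries in $\cI$. On $Y$, after removing the common factor of its entries, $\varphi$ is transversal to the rank strata. So blowing up its maximal minors preserves smoothness. If the matrix is large enough, the kernel of $\varphi$ determines the point of $Y$, and blowing up the minors on $X$ gives the same variety. A determinantal scheme has no components of small dimension, so on $X$ it is irreducible and generically reduced. Finally, its radical is integral over its ideal.

The tools are classical. General degeneracy loci and their blow-ups were studied by Kleiman \cite{Kl}. Prime ideals of height two with prescribed homological behavior were constructed from Bourbaki sequences by Evans--Griffith \cite{EG}. Lemma \ref{colon} is a form of colon capturing, after Hochster--Huneke \cite{HH}, Hochster \cite{Ho} and Katz \cite{Ka}. Theorem \ref{cox} is a relative analogue of the characterization of toric varieties by their Cox rings \cite{HK}. To our knowledge, the realization of resolutions and of birational maps by such centers is new.

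Our results fall short of the two problems that motivate them. The centers are singular in general, so we prove neither strong factorization with smooth centers nor principalization with smooth centers in positive characteristic; for the latter see \cite{CPS}. Nor do we prove a new case of the existence of resolutions. Perry--Schreieder \cite{PS} sketch a proof of existence in large characteristic and report a formal proof in every characteristic; neither is used here. Our resolutions are not functorial and they modify the smooth locus. Examples \ref{e8} and \ref{a3} show that the codimension bound and the modification of the smooth locus are unavoidable.

\subsection{Preliminaries}

We work over an algebraically closed field $\kappa$, of any characteristic unless stated otherwise. A \emph{variety} is an integral quasi-projective scheme over $\kappa$.

\subsubsection{Blow-ups}\label{blowups}
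If a nonzero ideal $\cP$ on a variety $X$ is defined by sections $s_0,\ldots,s_N$ of a line bundle, then $\Bl_\cP X$ is the closure of the graph of $(s_0:\ldots:s_N)$ in $X\times\PP^N$.

Write $\overline{\cP}$ for the integral closure of $\cP$. If $\cP\subset\cQ\subset\overline{\cP}$, the Rees algebra of $\cQ$ is finite over that of $\cP$ \cite[Section 8.2]{HS}. Hence there is a finite birational morphism $\Bl_\cQ X\to\Bl_\cP X$. It is an isomorphism if the target is normal.

\subsubsection{Admissible resolutions}
An \emph{admissible resolution} of $X$ is a smooth variety of the form $\Bl_\cI X$ with $V(\cI)\subset\Sing(X)$.

\begin{lemma}\label{adm}
A variety $X$ has an admissible resolution if $\operatorname{char}\kappa=0$ or if $\dim X=3$. In characteristic zero one can require the preimage of $\Sing(X)$ to be an SNC divisor.
\end{lemma}

\begin{proof}
Put $S=\Sing(X)$. A composition of blow-ups with centers over $S$ is a blow-up with center supported in $S$ \cite[Tag 080B]{St}. So in characteristic zero the assertion follows from \cite{Hi}.

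In dimension three there is a projective resolution $Y\to X$ which is an isomorphism outside $S$ \cite{CP1,CP2}. It is dominated by some $X'=\Bl_\cI X$ with $V(\cI)\subset S$ \cite[Tag 081T]{St}. By principalization on smooth threefolds \cite[Section 4]{CP1}, there is a smooth $Y'=\Bl_\cJ Y$, with $V(\cJ)$ over $S$, on which $\cI$ is invertible. Then $Y'\to Y$ factors through $X'$, so $Y'$ is the blow-up of $\cJ\cO_{X'}$. Thus $Y'\to X$ is admissible.
\end{proof}

\subsubsection{Maximal minors}\label{minors}
Fix integers $a\ge2$ and $c\ge2$, and put $b=a+c-1$. Let $\MM$ be the affine space of $a\times b$ matrices. Let $G$ be the Grassmannian of $(c-1)$-dimensional subspaces of $\kappa^b$, so that $\dim G=a(c-1)$. We use the following standard facts \cite{EN,BV}.

\begin{enumerate}
\item The maximal minors define a normal subvariety $D\subset\MM$ of codimension $c$. It is smooth outside the locus of rank $\le a-2$, which has codimension $2c+2$ in $\MM$.
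\item Let $P$ be the ideal of maximal minors of an $a\times b$ matrix over a noetherian ring $R$. Every minimal prime of $P$ has height at most $c$. If $R$ is Cohen--Macaulay and $P$ has height $c$, then $R/P$ is Cohen--Macaulay.
\item The Eagon--Northcott complex $0\to F_c\to\cdots\to F_0=R$ of this matrix consists of finite free modules and has $H_0=R/P$. It becomes split exact when any maximal minor is inverted.
\end{enumerate}

Up to signs, the maximal minors of a matrix of rank $a$ are the Pl\"ucker coordinates of its kernel. Therefore
$$\Bl_D\MM=\{(M,K)\in\MM\times G\mid MK=0\}.$$
Indeed, the right side is a vector bundle over $G$ and contains the graph of $M\mapsto\ker M$ as an open subset. In particular $\Bl_D\MM$ is smooth.

\section{Morphisms with regular Cox spaces}

\subsection{Characterization of locally monomial centers}

\subsubsection{The Cox algebra}
Let $\pi:Y\to X$ be a projective birational morphism, with $Y$ normal and $X$ smooth of dimension $n$. Let $E_1,\ldots,E_k$ be its exceptional prime divisors and $\nu_1,\ldots,\nu_k$ their valuations. By \cite[Section 1.2]{W23}, the Cox space is $B=\Spec_X\cA_{Y/X}$, where
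$$\cA_{Y/X}=\bigoplus_{\alpha\in\ZZ^k}\cI_\alpha\bt^\alpha,\qquad \cI_\alpha=\{f\in\cO_X\mid\nu_i(f)\ge\alpha_i\text{ for all }i\}.$$
The condition on $\nu_i$ is imposed on the open sets that meet its center.

\begin{theorem}\label{cox}
The following conditions are equivalent.
\begin{enumerate}
\item $B$ is noetherian and regular.
\item At every closed point of $X$ there is a regular system of parameters in which all the ideals $\cI_\alpha$ are monomial.
\item Near every closed point of $X$, the morphism $\pi$ is the blow-up of an ideal which is monomial in a regular system of parameters.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is the regularity theorem of \cite[Section 3.4]{W23}.

(2)$\Rightarrow$(3). Since $X$ is smooth, there is a $\pi$-ample divisor of the form $-\sum\alpha_iE_i$. Then $Y=\Proj_X\bigoplus_{m\ge0}\cI_{m\alpha}$, which is the blow-up of $\cI_{m\alpha}$ for sufficiently divisible $m$.

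(1)$\Rightarrow$(2). Let $(R,\m)$ be the local ring of a closed point. A valuation whose center misses this point contributes only a Laurent variable, so we discard it. We obtain a regular noetherian domain $A=\bigoplus I_\alpha\bt^\alpha$ in which $I_\alpha=R$ if and only if $\alpha\le0$. In particular $I_\alpha I_{-\alpha}\subset\m$ for $\alpha\ne0$. Hence
$$\fM=\m\oplus\bigoplus_{\alpha\ne0}I_\alpha\bt^\alpha$$
is a homogeneous maximal ideal with residue field $\kappa$.

Suppose that $t_i^{-1}\in\fM^2$. Then $t_i^{-1}$ is a sum of products $(f\bt^\alpha)(g\bt^\beta)$ of elements of $\fM$ with $\alpha+\beta=-e_i$. In some term both $f$ and $g$ are units. There $\alpha$ and $\beta$ are nonzero and $\le0$, which is impossible. The elements $t_i^{-1}$ have distinct degrees, so they are linearly independent in $\fM/\fM^2$. Complete them to a homogeneous basis
$$t_1^{-1},\ldots,t_k^{-1},\ u_1\bt^{\beta_1},\ldots,u_r\bt^{\beta_r}.\leqno(*)$$
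By regularity $k+r=\dim A_\fM\le\operatorname{trdeg}_\kappa A=n+k$, so $r\le n$. Each $u_j$ lies in $\m$. Otherwise $\beta_j$ would be nonzero and $\le0$, and $u_j\bt^{\beta_j}$ would be divisible by some $t_i^{-1}$.

Fix $\alpha$, and let $J\subset A$ be generated by the nonconstant monomials of degree $\alpha$ in the elements $(*)$. Any $h\in\fM$ of degree $\alpha$ lies in $J+\fM^N$ for all $N$. By Krull's intersection theorem, $sh\in J$ for some $s\in1+\fM$. The degree zero part of $s$ is a unit of $R$, and $J$ is homogeneous. So $h$ is an $R$-linear combination of the generators of $J$.

For $\alpha\ne0$ this says that $I_\alpha$ is generated by monomials in the $u_j$. A nonconstant monomial of degree zero must involve some $u_j\bt^{\beta_j}$, so the case $\alpha=0$ gives $\m=(u_1,\ldots,u_r)$. Hence $r=n$ and the $u_j$ are regular parameters.
\end{proof}

\begin{corollary}\label{notenough}
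For $n\ge2$ there is an ideal $\cI$ on $\AA^n$, cosupported at the origin, which is not invertible on any normal projective modification with noetherian regular Cox space.
\end{corollary}

\begin{proof}
Blow up the origin and then $n+1$ distinct points $q_i$ of the exceptional divisor, and write the result as $\Bl_\cI\AA^n$. If $\cI\cO_Y$ is invertible, the valuations $\nu_i$ of the last $n+1$ divisors are exceptional valuations of $Y$. The image of $\{\nu_i\ge2\}$ in $\m/\m^2$ is the hyperplane of linear forms vanishing at $q_i$. By Theorem \ref{cox}, these $n+1$ distinct hyperplanes would all be coordinate hyperplanes for one basis, which is impossible.
\end{proof}

\section{Determinantal modifications}

\subsection{General matrices}

\subsubsection{The modification defined by a matrix}
Let $Y$ be a variety and $L$ a line bundle on it. Let $V\subset H^0(Y,L)$ be a \emph{very ample system}, that is, a finite-dimensional space of sections defining an immersion into a projective space. We keep the notation of Section \ref{minors}. An element $\varphi\in\MM\otimes V$ is an $a\times b$ matrix with entries in $V$. Let $Z_\varphi\subset Y$ be the subscheme defined by its maximal minors, and put
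$$Y_\varphi:=\Bl_{Z_\varphi}Y.$$
For general $\varphi$, this is the closure in $Y\times G$ of the graph of $y\mapsto\ker\varphi(y)$.

\begin{lemma}\label{transv}
Let $T\subset Y$ be a smooth locally closed subvariety of dimension $d$. For general $\varphi$ the following hold.
\begin{enumerate}
\item The scheme $Z_\varphi\cap T$ is normal, and is empty or of pure codimension $c$ in $T$. It is smooth if $d<2c+2$.
\item The blow-up of $T$ along $Z_\varphi\cap T$ is smooth.
\item If $d>c$, then $Z_\varphi\cap T$ is nonempty and irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
After trivializing $L$ locally, $\varphi$ becomes a map $T\to\MM$. We claim that for general $\varphi$ it is transversal to every stratum of matrices of constant rank. The strata are invariant under scaling, so this does not depend on the trivialization.

Fix a closed point $y\in T$. Since $V$ is very ample, the linear map sending $\varphi$ to its first jet $(\varphi(y),d_y\varphi)$ is surjective. Let $\Sigma$ be a stratum of codimension $s\ge1$. Transversality to $\Sigma$ fails at $y$ when $\varphi(y)\in\Sigma$ and $d_y\varphi$ does not surject onto the normal space. For $s\le d$ such jets have codimension $s+(d-s+1)=d+1$. For $s>d$ they have codimension $s\ge d+1$. As $y$ varies in dimension $d$, the claim follows.

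The rank strata are the orbits of $\Gamma=\GL_a\times\GL_b$. The orbit maps are smooth, as one sees at a diagonal matrix with entries $0$ and $1$. Hence, locally on $T$, the map
$$\Phi:T\times\Gamma\to\MM,\qquad(y,g,h)\mapsto g\,\varphi(y)\,h^{-1},$$
is smooth. We have $\Phi^{-1}(D)=(Z_\varphi\cap T)\times\Gamma$ as schemes, so (1) follows from Section \ref{minors}(1). Blow-ups commute with flat base change. Thus $(\Bl_{Z_\varphi\cap T}T)\times\Gamma$ is smooth over $\Bl_D\MM$, which gives (2).

Finally, $Z_\varphi\cap T$ is the image of
$$\{(y,[w])\in T\times\PP^{a-1}\mid w\cdot\varphi(y)=0\}.$$
The columns of $\varphi$ present this set as an intersection of $b$ general hyperplane sections in a Segre embedding. Its expected dimension is $d+a-1-b=d-c$. If this is positive, it is nonempty and irreducible by Bertini's theorem \cite[Section I.6]{Jo}.
\end{proof}

\subsection{Recovering the variety from the kernel}

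Let $\Hilb^2Y$ be the Hilbert scheme of subschemes of length two. It is of finite type, and has dimension $2\dim Y$ when $Y$ is smooth.

\begin{lemma}\label{embed}
Let $\pi:Y\to X$ be a proper morphism, and assume that
$$a(c-1)>\dim\Hilb^2Y.$$
Then for general $\varphi$ the induced morphism $Y_\varphi\to X\times G$ is a closed immersion.
\end{lemma}

\begin{proof}
Let $\xi\subset Y$ have length two, and let $K\in G$. The restriction $V\to H^0(\xi,L)$ is surjective. So the equation $\varphi|_\xi\cdot K=0$ imposes $2a(c-1)$ independent linear conditions on $\varphi$. The pairs $(\xi,K)$ form a family of dimension
$$\dim\Hilb^2Y+a(c-1)<2a(c-1).$$
Hence a general $\varphi$ satisfies this equation for no pair.

The equation $\varphi(y)K=0$ holds scheme-theoretically on $Y_\varphi\subset Y\times G$. So no closed fiber of $Y_\varphi\to X\times G$ contains a subscheme of length two. This morphism is proper, hence finite. By Nakayama's lemma it is a closed immersion.
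\end{proof}

\section{Descent of the center}

\subsection{Embedded components and integral closure}

On a variety that is not Cohen--Macaulay, a determinantal scheme of the expected codimension can have embedded components. Removing them does not change the integral closure of its ideal.

\begin{lemma}\label{colon}
Let $R$ be the local ring of a variety at a closed point. Let $P$ be the ideal of maximal minors of an $a\times b$ matrix over $R$, and assume that $P$ has height $c$. If $f\in R$ and $Jf\subset P$ for an ideal $J$ of height at least $c+1$, then $f\in\overline P$.
\end{lemma}

\begin{proof}
We may assume $J\ne R$. Put $n=\dim R$. Integral dependence can be tested in the quotients of the completion of $R$ by its minimal primes \cite[Propositions 1.1.5 and 1.6.2]{HS}. These quotients all have dimension $n$. So we may replace $R$ by a complete local domain of dimension $n$ with
$$\dim R/P\le n-c,\qquad\dim R/J\le n-c-1.$$
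Then $P$ contains $c$ elements of a system of parameters, and $J$ contains $c+1$ elements of a system of parameters.

Since $R$ contains a field, there is an $R$-algebra $\Lambda$ with $\m\Lambda\ne\Lambda$ on which every system of parameters is a regular sequence \cite{HH}. Therefore
$$H^j_P(\Lambda)=0\ \ (j<c),\qquad H^j_J(\Lambda)=0\ \ (j\le c),\qquad H^n_\m(\Lambda)\ne0.$$

Let $M_\bullet=F_\bullet\otimes\Lambda$, where $F_\bullet$ is the Eagon--Northcott complex. Its terms $M_i$, $0\le i\le c$, are finite direct sums of copies of $\Lambda$. For any ideal $I$ there is a spectral sequence
$$H^j_I(M_i)\Longrightarrow H^{j-i}(R\Gamma_I M_\bullet).$$
By Section \ref{minors}(3), the homology of $M_\bullet$ is supported on $V(P)$, so $R\Gamma_PM_\bullet\simeq M_\bullet$. For $I=P$ all terms with $j-i<0$ vanish. Thus $M_\bullet$ is a resolution of $\Lambda/P\Lambda$. For $I=J$ all terms with $j-i=0$ vanish. Thus $H^0_J(\Lambda/P\Lambda)=0$, and $f\in P\Lambda$.

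The Matlis dual of $H^n_\m(\Lambda)=H^n_\m(R)\otimes\Lambda$ is $\Hom_R(\Lambda,\omega_R)$, which is therefore nonzero. The canonical module $\omega_R$ is torsion-free of rank one and embeds in $R$. So there are an $R$-linear map $\lambda:\Lambda\to R$ and an element $\beta\in\Lambda$ with $d=\lambda(\beta)\ne0$. Since $f^m\in P^m\Lambda$, we get
$$df^m=\lambda(\beta f^m)\in P^m\qquad\text{for all }m\ge1.$$
It follows that $v(f)\ge v(P)$ for every discrete valuation $v$ nonnegative on $R$. Hence $f\in\overline P$ \cite[Section 6.8]{HS}.
\end{proof}

\subsection{Presentation of a modification by one center}

\subsubsection{Adapted systems}\label{setting}
Let $\pi:Y\to X$ be a projective birational morphism of varieties of dimension $n$. Let $S\subset X$ be a closed subset of codimension at least two such that $U=X\smallsetminus S$ is smooth and $\pi$ is an isomorphism over $U$. We regard $U$ also as an open subset of $Y$.

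\begin{definition}
A very ample system $V\subset H^0(Y,L)$ is \emph{adapted} to $\pi$ if $L|_U$ extends to a line bundle $H$ on $X$ so that every section in $V$ extends from $U$ to a section of $H$.
\end{definition}

\begin{lemma}\label{adapted}
If $X$ is smooth, every very ample system on $Y$ is adapted. If $Y=\Bl_\cI X$ with $V(\cI)\subset S$, an adapted system exists.
\end{lemma}

\begin{proof}
On a smooth variety, line bundles and their sections extend across codimension two. In the second case, choose a line bundle $H_1$ and a finite-dimensional space $V_1$ of sections generating $\cI\otimes H_1$. Choose a very ample system $V_2\subset H^0(X,H_2)$. By the Segre embedding, $V=V_1V_2$ is a very ample system of sections of $L=\cI\cO_Y\otimes\pi^*(H_1\otimes H_2)$. It is adapted with $H=H_1\otimes H_2$.
\end{proof}

\begin{theorem}\label{main}
In the setting of Section \ref{setting}, let $V$ be an adapted system. Assume that
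$$2\le c\le\min(n,\codim S),\qquad a(c-1)>\dim\Hilb^2Y,$$
and let $\varphi\in\MM\otimes V$ be general. Then there are a closed subscheme $C\subset X$ of pure codimension $c$, without embedded components, and a finite birational morphism
$$\Bl_CX\longrightarrow Y_\varphi$$
over $X$. In particular $\Bl_CX$ dominates $Y$. Moreover:
\begin{enumerate}
\item If $Y$ is smooth, then $\Bl_CX=Y_\varphi$ is smooth. If also $n<2c+2$, it is the blow-up of $Y$ along a smooth center.
\item If $c<\min(n,\codim S)$, then $C$ is reduced and irreducible.
\item If $X$ is Cohen--Macaulay, then $C$ is Cohen--Macaulay and is defined by the maximal minors of $\varphi$. If also $\codim S\ge c+2$, then $C$ is normal.
\end{enumerate}
\end{theorem}

\begin{proof}
Regard the entries of $\varphi$ as sections of $H$, and let $\cP\subset\cO_X$ be the ideal of maximal minors. By Lemma \ref{transv} for $T=U$, the scheme $V(\cP)\cap U=Z_\varphi\cap U$ is normal of codimension $c$. Since $\codim S\ge c$, all irreducible components of $V(\cP)$ have codimension at least $c$. By Section \ref{minors}(2) they have codimension exactly $c$.

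Let $\cQ$ be the intersection of the primary components of $\cP$ belonging to its minimal primes, and put $C=V(\cQ)$. The sheaf $\cQ/\cP$ is supported in codimension at least $c+1$. Lemma \ref{colon} gives $\cQ\subset\overline\cP$. By Section \ref{blowups} there is a finite birational morphism $\Bl_CX\to\Bl_\cP X$.

The variety $\Bl_\cP X$ is the closure in $X\times G$ of the graph of $\ker\varphi$ over $U\smallsetminus Z_\varphi$. By Lemma \ref{embed}, $Y_\varphi$ is a closed subvariety of $X\times G$, and it contains this graph as a dense open subset. Hence
$$\Bl_\cP X=Y_\varphi,$$
which proves the first assertion.

(1) By Lemma \ref{transv} for $T=Y$, the variety $Y_\varphi$ is smooth, and $Z_\varphi$ is smooth when $n<2c+2$. A finite birational morphism onto a smooth variety is an isomorphism.

(2) No irreducible component of $C$ can lie in $S$. So $C\cap U=Z_\varphi\cap U$ is dense in $C$, and it is integral by Lemma \ref{transv}. Since $C$ has no embedded components, $C$ is integral.

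(3) By Section \ref{minors}(2), $\cO_X/\cP$ is Cohen--Macaulay, so $\cQ=\cP$. If $\codim S\ge c+2$, the complement of the normal open set $C\cap U$ has codimension at least two in $C$. Then $C$ is normal by Serre's criterion.
\end{proof}

\section{Resolution and factorization}

\subsection{Resolution by a prime center}

\begin{theorem}\label{res}
Let $X$ be a singular variety of dimension $n$ which has an admissible resolution; this holds if $\operatorname{char}\kappa=0$ or $n=3$. Assume that $s=\codim\Sing(X)\ge3$.
\begin{enumerate}
\item For every $c$ with $2\le c<s$ there is a reduced irreducible subvariety $C\subset X$ of codimension $c$ such that $\Bl_CX$ is smooth. If $X$ is Cohen--Macaulay, so is $C$.
\item If the singularities of $X$ are isolated, one can take $C$ to be a curve. In characteristic zero one can also arrange that its preimage in $\Bl_CX$ is an SNC divisor.
\end{enumerate}
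\end{theorem}

\begin{proof}
Let $Y=\Bl_\cI X$ be an admissible resolution and put $S=\Sing(X)$. Take the system $V$ constructed in Lemma \ref{adapted}. Theorem \ref{main} gives (1), and its case $c=n-1$ gives the first part of (2).

In characteristic zero choose $Y$ so that the preimage $E$ of $S$ is an SNC divisor (Lemma \ref{adm}). Apply Lemma \ref{transv} to $Y$, to the components of $E$, and to the components of their pairwise intersections. It shows that $Z_\varphi$ is a smooth curve, meets each component of $E$ transversally, and misses the singular locus of $E$. Hence the preimage of $E\cup Z_\varphi$ in $Y_\varphi$ is an SNC divisor. The entries of $\varphi$ vanish on $V(\cI)=S$, so $S\subset C$. Thus this divisor is the preimage of $C$.
\end{proof}

\begin{corollary}
In characteristic zero, every singular terminal variety is resolved by the blow-up of one integral Cohen--Macaulay subvariety of codimension two.
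\end{corollary}

\begin{proof}
Terminal varieties are Cohen--Macaulay and smooth in codimension two \cite[Chapter 5]{KM}.
\end{proof}

\begin{remark}
For normal $X$, the simple cobordant blow-up $B_+$ of $C$, in the sense of \cite[Section 5.2]{W23}, is the $\mathbb{G}_m$-torsor over $\Bl_CX$ associated with the exceptional Cartier divisor. So it is smooth, and the action on it is free.
\end{remark}

\subsection{Principalization and embedded resolution}

The next theorem uses no resolution of singularities. For $n\ge3$ it applies, in particular, to the ideals of Corollary \ref{notenough}.

\begin{theorem}\label{princ}
Let $X$ be a smooth variety in any characteristic, and let $\cI\ne\cO_X$ be an ideal with $s=\codim V(\cI)\ge3$. For every $c$ with $2\le c<s$ there is an integral Cohen--Macaulay subvariety $C\subset X$ of codimension $c$ such that $\cI$ becomes invertible on $\Bl_CX$. If $c\le s-2$, then $C$ is normal.
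\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to $Y=\Bl_\cI X$ and $S=V(\cI)$.
\end{proof}

\begin{theorem}\label{embedded}
Assume that $\operatorname{char}\kappa=0$. Let $X$ be a singular closed subvariety of a smooth variety $M$ such that $\Sing(X)$ has codimension at least three in $M$. This holds if $X$ has codimension at least two, or is normal. Then there is an integral Cohen--Macaulay subvariety $C\subset M$ of codimension two, not containing $X$, such that $\Bl_CM$ and the strict transform of $X$ in it are smooth.
\end{theorem}

\begin{proof}
By \cite{Hi} there is a projective modification $Y\to M$, an isomorphism outside $\Sing(X)$, such that $Y$ and the strict transform $X'$ of $X$ are smooth. Theorem \ref{main} with $c=2$ gives $C$ with $\Bl_CM=Y_\varphi$ smooth. Apply Lemma \ref{transv} also to $T=X'$. Then $X'\not\subset Z_\varphi$, and the strict transform $\Bl_{Z_\varphi\cap X'}X'$ is smooth.
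\end{proof}

\subsection{Factorization of birational maps}

\begin{theorem}\label{fact}
Assume that $\operatorname{char}\kappa=0$. Let $f:X_1\dashrightarrow X_2$ be a birational map of smooth projective varieties of dimension $n\ge3$. Let $S_1\subset X_1$ and $S_2\subset X_2$ be the indeterminacy loci of $f$ and $f^{-1}$. There are Cohen--Macaulay subschemes $C_i\subset X_i$ of pure codimension two such that $f$ lifts to an isomorphism of smooth varieties
$$\Bl_{C_1}X_1\simeq\Bl_{C_2}X_2.$$
Each $C_i$ is defined by the maximal minors of a $(2n+1)\times(2n+2)$ matrix of sections of a line bundle. It is integral if $\codim S_i\ge3$, and normal if $\codim S_i\ge4$.
\end{theorem}

\begin{proof}
Let $Y$ be a projective resolution of the closure of the graph of $f$ which is an isomorphism over its smooth locus. Then $Y\to X_i$ is an isomorphism outside $S_i$, and $\codim S_i\ge2$. By Lemma \ref{adapted}, any very ample system $V$ on $Y$ is adapted to both projections. Take $c=2$, $a=2n+1$, and one general matrix $\varphi$. Theorem \ref{main}, applied to each projection, gives
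$$\Bl_{C_1}X_1=Y_\varphi=\Bl_{C_2}X_2,$$
together with the stated properties of the centers.
\end{proof}

When $f$ modifies only a small subset of $X_1$, one singular center is enough.

\begin{theorem}\label{onesided}
In the setting of Theorem \ref{fact}, assume that $f$ is an open immersion outside a closed subset $S\subset X_1$ of dimension $\delta$, where $0\le\delta<\min(n/2,\,n-2)$. Then $f$ is the blow-up of one integral Cohen--Macaulay subvariety of dimension $\delta+1$, followed by blow-downs with smooth centers. All the intermediate varieties are smooth and projective.
\end{theorem}

\begin{proof}
Principalize the base ideal of $f^{-1}$ by \cite{Hi}. This gives a sequence $Y\to X_2$ of blow-ups with smooth centers disjoint from $f(X_1\smallsetminus S)$, such that $Y\to X_1$ is a morphism. This morphism is an isomorphism outside $S$. Put $c=n-\delta-1$. Then $2\le c<\codim S$ and $n<2c+2$. By Theorem \ref{main}, $Y_\varphi$ is the blow-up of $X_1$ along a center of the required kind. It is also the blow-up of $Y$ along a smooth center.
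\end{proof}

\subsection{Examples}

In these examples $\operatorname{char}\kappa=0$.

\begin{example}\label{e8}
The bound $s\ge3$ in Theorem \ref{res} is sharp in every dimension. Let
$$X=V(x^2+y^3+z^5)\times\AA^{n-2}.$$
Its local ring $(R,\m)$ at the generic point of the singular locus is a factorial domain of dimension two. So a radical ideal of $R$ is principal or equal to $\m$. Blowing up a nonzero principal ideal changes nothing. The blow-up of $\m$ has the singular chart $x^2+zy^3+z^3=0$. Hence no blow-up of a reduced subscheme resolves $X$.

The same argument applies to a regular local ring of dimension two. It shows that no blow-up of a reduced subscheme principalizes $(x,y^2)$ on $\AA^n$. So the bound in Theorem \ref{princ} is sharp too, and the centers in Theorem \ref{fact} cannot always be reduced.
\end{example}

\begin{example}\label{a3}
Let $X=V(x^2+y^2+z^2+w^4)\subset\AA^4$. The blow-up of the origin has a node. So a reduced center which resolves $X$ cannot be contained in $\Sing(X)$.

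Blowing up the origin and then the node resolves $X$. The composition is the blow-up of
$$\cI=(x,y,z,w)\cdot(x,y,z,w^2).$$
Let $V$ be spanned by the monomial generators of $\cI$ and their products with $x,y,z,w$. By Theorem \ref{main}, the eight maximal minors of a general $7\times8$ matrix with entries in $V$ generate the prime ideal of a curve $C\subset X$, and $\Bl_CX$ is smooth.
\end{example}

\end{document}
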